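\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cl}{\mathsf{cl}}
\newcommand{\re}{\upharpoonright}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Gd}{\mathsf{G_\delta}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}

\begin{document}

\title{Infinite powers, Bernstein sets, and Terada's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct in $\ZFC$ a Bernstein set $Z\subseteq 2^\omega$ such that each homeomorphism of $Z^\omega$ is given, on a dense $\Gd$ set, by a continuously varying permutation of the coordinates. Moreover, it preserves the set of coordinates of every point, modulo a single countable set. This strengthens a consistency result of Medini, van Mill and Zdomskyy, and answers their question. We also solve the problem of Terada that motivated their work: $X^\omega$ is h-homogeneous for every zero-dimensional first-countable space $X$. This answers a question of Motorov as well, and gives a short new proof of the theorem of Dow and Pearl.
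\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{homogeneous} if its group of homeomorphisms acts transitively on it, and \emph{h-homogeneous} if it is homeomorphic to each of its non-empty clopen subspaces. Among zero-dimensional first-countable spaces, the second property implies the first (see \cite[Proposition 3.32]{medinit}).

An infinite power can be homogeneous even when its factor is far from being so, the classical example being the Hilbert cube \cite{keller}. Lawrence \cite{lawrence} proved that this happens for all subspaces of $2^\omega$, and Dow and Pearl \cite[Theorem 3]{dowpearl} extended his result as follows.

\begin{theorem}[Dow, Pearl]\label{dowpearl}
The $\omega$-th power of a zero-dimensional first-countable space is always homogeneous.
\end{theorem}

For $X\subseteq 2^\omega$, the homeomorphisms $f$ of $X^\omega$ that come out of their proof have a special shape. There is a countable set $D$ such that $f(z)$ is obtained from $z$ by rearranging coordinates and by inserting or deleting elements of $D$ (see \cite[Theorem 1]{dowpearl} and \cite[Section 1]{mvmz}). Using a set of $\omega_1$ Cohen reals, Medini, van Mill and Zdomskyy \cite[Theorem 3]{mvmz} showed that, up to a meager set, one cannot hope for anything else.

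\begin{theorem}[Medini, van Mill, Zdomskyy]\label{cohen}
Consistently, some Baire space $Z\subseteq 2^\omega$ has the following property. Each homeomorphism $f$ of $Z^\omega$ admits a comeager set $C\subseteq Z^\omega$ and permutations $h_z$ of $\omega$, depending continuously on $z\in C$, such that $f(z)=z\circ h_z$ for $z\in C$.
\end{theorem}

They asked whether such a space exists in $\ZFC$ (see \cite[Question 4]{mvmz}). Our first main result shows that it does. It also gives information at every point of $Z^\omega$, and about all Borel functions. We write $\ran(z)=\{z(i):i\in\omega\}$.

\begin{theorem}\label{main}
There is, in $\ZFC$, a Bernstein set $Z\subseteq 2^\omega$ with the following properties.
\begin{enumerate}
\item\label{baire} Both $Z$ and $Z^\omega$ are Baire.
\item\label{everywhere} For each Borel function $f:Z^\omega\longrightarrow Z^\omega$ there is a countable $D\subseteq Z$ such that $\ran(f(z))\subseteq\ran(z)\cup D$ for all $z\in Z^\omega$. If $f$ is a homeomorphism, then $D$ can be chosen so that $\ran(f(z))\setminus D=\ran(z)\setminus D$ for all $z\in Z^\omega$.
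\item\label{permutation} For each homeomorphism $f$ of $Z^\omega$ there are a dense $\Gd$ set $C\subseteq Z^\omega$ and permutations $h_z$ of $\omega$ such that $f(z)=z\circ h_z$ for $z\in C$. In fact, given $z\in C$ and $i\in\omega$, we have $f(w)(i)=w(h_z(i))$ for all $w$ in a neighborhood of $z$ in $Z^\omega$.
\item\label{continuous} The assignment $z\mapsto h_z$ is continuous from $C$ to $\omega^\omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $Z$ from Lemma \ref{construction}. Property (\ref{baire}) holds by Proposition \ref{bernstein}. To obtain (\ref{everywhere}), apply Lemma \ref{construction} to each coordinate function of $f$ (and of $f^{-1}$, if $f$ is a homeomorphism), and let $D$ be the union of the resulting countable sets. Properties (\ref{permutation}) and (\ref{continuous}) are given by Lemma \ref{generic}.
\end{proof}

The set $Z$ is built by eliminating unwanted functions one at a time, a method that goes back to Kuratowski and Sierpi\'nski. The authors of \cite{mvmz} mention a recursion of this kind under the assumption $\mathsf{cov}(\mathcal{M})=\cc$, which gives Theorem \ref{cohen} without the continuity. We replace that assumption with a perfect set argument (Lemma \ref{dichotomy}).

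Theorem \ref{cohen} arose from the search for a counterexample to the following question from \cite{terada}. It is recorded as open in \cite{medinil}, even for separable metrizable spaces, and again in \cite{kks}.

\begin{question}[Terada]\label{teradaquestion}
If $X$ is zero-dimensional and first-countable, must $X^\omega$ be h-homogeneous?
\end{question}

By Theorem \ref{main}, a general positive solution has little to work with besides rearrangements of coordinates. Our second main result is that rearrangements suffice. Call a point of a space \emph{good} if it has a countable local base consisting of clopen sets.

\begin{theorem}\label{terada}
If the good points of a space $X$ are dense, then $X^\kappa$ is h-homogeneous for every infinite cardinal $\kappa$. In particular, the answer to Question \ref{teradaquestion} is affirmative.
\end{theorem}
\begin{proof}
We may assume that $X\neq\varnothing$. Every non-empty clopen $U\subseteq X$ contains a good point, so $U\times X^\omega$ is homeomorphic to $X^\omega$ by Theorem \ref{absorption}. By induction on $k$, the same is true of each set
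$$
U_0\times\cdots\times U_{k-1}\times X^{\omega\setminus k},
$$
where the $U_i$ are non-empty clopen subsets of $X$. These sets form a $\pi$-base for $X^\omega$, because the good points are dense. If $d$ is a good point, then the constant sequence with value $d$ has a countable local base in $X^\omega$. Thus $X^\omega$ is h-homogeneous by Proposition \ref{matveev}. Finally, $X^\kappa$ is homeomorphic to $(X^\omega)^\kappa$, to which Theorem \ref{productive} applies.
\end{proof}

The proof of Theorem \ref{absorption} occupies Section 5. It is elementary, and it depends neither on Sections 3 and 4 nor on Theorem \ref{dowpearl}. In Section 6 we compare Theorem \ref{terada} with the known partial results, and we rule out some natural strengthenings of both main theorems.

\section{Preliminaries and notation}

All spaces are Tychonoff, and $X\approx Y$ means that $X$ and $Y$ are homeomorphic. A \emph{$\pi$-base} is a family of non-empty open sets such that each non-empty open set contains one of them. The projection of a power onto its $i$-th coordinate is denoted by $\pi_i$. For $s\in 2^{<\omega}$, we let $[s]$ be the set of elements of $2^\omega$ that extend $s$. A \emph{Bernstein set} is a subset of $2^\omega$ which meets every copy of the Cantor set in $2^\omega$ but contains none.

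\begin{proposition}\label{bernstein}
If $Z$ is a Bernstein set, then $Z$ has no isolated points, and both $Z$ and $Z^\omega$ are Baire.
\end{proposition}
\begin{proof}
If $M\subseteq 2^\omega$ is meager, then $[s]\setminus M$ contains a Cantor set, so it meets $Z$. Hence each $Z\cap[s]$ is non-meager in $2^\omega$. It is therefore infinite and non-meager in $Z$. The claim about $Z^\omega$ follows because products of second-countable Baire spaces are Baire (see \cite[Theorem 3]{oxtoby}).
\end{proof}

The next lemma collects two classical facts (see \cite[Theorems 12.2 and 13.11]{kechris}).

\begin{lemma}\label{borel}
Let $X$ be a Polish space.
\begin{itemize}
\item Every Borel function from a subspace of $X$ to $2^\omega$ extends to a Borel function from $X$ to $2^\omega$.
\item Every Borel function from $X$ to $2^\omega$ is continuous with respect to some finer Polish topology on $X$.
\end{itemize}
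\end{lemma}

We also need two results on h-homogeneity. The first is \cite[Proposition 3]{matveev}, in the form proved in \cite[Proposition 17 and Appendix A]{medinih}. The second is \cite[Theorem 13]{medinih}, which builds on \cite{terada}, and it is only needed for uncountable powers. A sequence of sets \emph{converges} to a point if each neighborhood of the point contains all but finitely many of its terms.

\begin{proposition}[Matveev]\label{matveev}
Suppose that the clopen subsets of $Y$ that are homeomorphic to $Y$ form a $\pi$-base, and that some sequence of non-empty open subsets of $Y$ converges to a point. Then $Y$ is h-homogeneous.
\end{proposition}

\begin{theorem}[Medini]\label{productive}
A product of h-homogeneous spaces, each having a $\pi$-base of clopen sets, is h-homogeneous.
\end{theorem}

\section{Every Borel function creates only countably many new points}

Set $\Omega=(2^\omega)^\omega$. For $g:\Omega\longrightarrow 2^\omega$ and $B\subseteq 2^\omega$, define
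\begin{align*}
E(g)&=\{x\in\Omega:g(x)\notin\ran(x)\},\\
R(g,B)&=\{g(x):x\in E(g)\text{ and }\ran(x)\cap B=\varnothing\}.
\end{align*}

\begin{lemma}\label{dichotomy}
If $g:\Omega\longrightarrow 2^\omega$ is Borel and $|B|<\cc$, then $R(g,B)$ is either countable or of size $\cc$.
\end{lemma}
\begin{proof}
By Lemma \ref{borel}, we can give $\Omega$ a finer Polish topology that makes $g$ continuous. The projections remain continuous, so $E(g)$ is a $\Gd$ set in this topology. Fix a compatible complete metric on $E(g)$. We work in this separable metric space.

Suppose that $R(g,B)$ is uncountable. Choose an uncountable $T_\varnothing\subseteq E(g)$ such that $g$ is injective on $T_\varnothing$ and $\ran(x)\cap B=\varnothing$ for all $x\in T_\varnothing$. We construct uncountable sets $T_s$ for $s\in 2^{<\omega}$ so that the following hold whenever $s$ has length $n$.
\begin{enumerate}
\item[(a)] The sets $T_{s^\frown 0}$ and $T_{s^\frown 1}$ are contained in $T_s$ and have diameter at most $2^{-n}$.
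\item[(b)] For each $i<n$, the function $\pi_i$ is constant or injective on $T_s$.
\item[(c)] If $u\in\{g\}\cup\{\pi_i:i<n\}$ is injective on $T_s$, then $u[T_{s^\frown 0}]$ and $u[T_{s^\frown 1}]$ have disjoint closures in $2^\omega$.
\end{enumerate}
Given $T_s$, pick two distinct condensation points of $T_s$ that belong to $T_s$. Each of the finitely many functions in (c) is continuous and separates these points. So, intersecting $T_s$ with small enough neighborhoods of them, we get two uncountable sets satisfying (a) and (c). Now shrink each of these to an uncountable set on which $\pi_n$ is constant or injective. This completes the construction.

For $t\in 2^\omega$, let $x_t\in E(g)$ be the only point of $\bigcap_{n\in\omega}\cl(T_{t\re n})$. By (c), the function $t\mapsto g(x_t)$ is injective.

Fix $i\in\omega$ and $s$ of length $i+1$. If $\pi_i$ is constant on $T_s$, then its value lies outside $B$, so $x_t(i)\notin B$ for all $t\in[s]$. Otherwise $\pi_i$ is injective on $T_r$ for all $r\supseteq s$, and (c) shows that $t\mapsto x_t(i)$ is injective on $[s]$. In either case, at most $|B|$ elements $t$ of $[s]$ satisfy $x_t(i)\in B$. There are countably many pairs $(i,s)$, so
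$$
|\{t\in 2^\omega:\ran(x_t)\cap B\neq\varnothing\}|\leq|B|\cdot\aleph_0<\cc.
$$
For each of the remaining $\cc$ many $t$ we have $g(x_t)\in R(g,B)$.
\end{proof}

\begin{lemma}\label{construction}
There is a Bernstein set $Z$ such that each Borel function $g:Z^\omega\longrightarrow Z$ admits a countable $D\subseteq Z$ with $g(z)\in\ran(z)\cup D$ for all $z\in Z^\omega$.
\end{lemma}
\begin{proof}
List the Borel functions from $\Omega$ to $2^\omega$ as $\{g_\alpha:\alpha<\cc\}$, and the Cantor sets in $2^\omega$ as $\{P_\alpha:\alpha<\cc\}$. We define increasing sequences of sets $A_\alpha,B_\alpha\subseteq 2^\omega$ for $\alpha<\cc$, with $A_\alpha\cap B_\alpha=\varnothing$ and $|A_\alpha\cup B_\alpha|\leq|\alpha|+\aleph_0$. Start with $A_0=B_0=\varnothing$, and take unions at limit stages.

Suppose that $A_\alpha$ and $B_\alpha$ are given. If $R(g_\alpha,B_\alpha)$ is countable, let $A'=A_\alpha$ and $B'=B_\alpha$. Otherwise, Lemma \ref{dichotomy} yields $x_\alpha\in E(g_\alpha)$ such that $\ran(x_\alpha)\cap B_\alpha=\varnothing$ and $g_\alpha(x_\alpha)\notin A_\alpha$, and we let
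$$
A'=A_\alpha\cup\ran(x_\alpha)\quad\text{and}\quad B'=B_\alpha\cup\{g_\alpha(x_\alpha)\}.
$$
In both cases $A'$ and $B'$ are disjoint. Pick two distinct points of $P_\alpha\setminus(A'\cup B')$, and obtain $A_{\alpha+1}$ and $B_{\alpha+1}$ by adding one of them to $A'$ and the other to $B'$.

The set $Z=\bigcup_{\alpha<\cc}A_\alpha$ misses every $B_\alpha$, and so it is a Bernstein set. Let $g:Z^\omega\longrightarrow Z$ be Borel. By Lemma \ref{borel}, some $g_\alpha$ extends $g$. If $R(g_\alpha,B_\alpha)$ were uncountable, we would have $x_\alpha\in Z^\omega$ and $g(x_\alpha)\notin Z$, which is impossible. So $D=Z\cap R(g_\alpha,B_\alpha)$ is countable. Every $z\in Z^\omega$ satisfies $\ran(z)\cap B_\alpha=\varnothing$, hence $g(z)\in D$ whenever $g(z)\notin\ran(z)$.
\end{proof}

\section{The coordinates of a homeomorphism are locally projections}

In this section, $Z$ is the set given by Lemma \ref{construction}. Since $Z$ has no isolated points, the following subsets of $Z^\omega$ have empty interior whenever $d\in Z$ and $j\neq k$:
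\begin{equation}\tag{$*$}
\{z:z(j)=d\}\quad\text{and}\quad\{z:z(j)=z(k)\}.
\end{equation}

\begin{lemma}\label{local}
Let $g:Z^\omega\longrightarrow Z$ be continuous. Then each non-empty open $V\subseteq Z^\omega$ has a non-empty open subset on which $g$ is constant or agrees with a projection.
\end{lemma}
\begin{proof}
Take $D$ as in Lemma \ref{construction}. The countably many closed sets $\{z:g(z)=d\}$ for $d\in D$ and $\{z:g(z)=z(j)\}$ for $j\in\omega$ cover $V$. As $Z^\omega$ is Baire, one of them contains a non-empty open subset of $V$.
\end{proof}

As in \cite[Section 3]{mvmz}, we obtain bijections by comparing $f$ with its inverse.

\begin{lemma}\label{generic}
The set $Z$ has Properties $(\ref{permutation})$ and $(\ref{continuous})$ of Theorem \ref{main}.
\end{lemma}
\begin{proof}
Given a homeomorphism $f$ of $Z^\omega$, let $O_{i,j}(f)$ be the interior of the set $\{z:f(z)(i)=z(j)\}$. Fix $i\in\omega$. By $(*)$, the sets $O_{i,j}(f)$ for $j\in\omega$ are pairwise disjoint. Since $f$ is open, $(*)$ also shows that $\pi_i\circ f$ is not constant on any non-empty open set. So $\bigcup_{j\in\omega}O_{i,j}(f)$ is dense by Lemma \ref{local}. It follows that
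$$
C(f)=\bigcap_{i\in\omega}\bigcup_{j\in\omega}O_{i,j}(f)
$$
is a dense $\Gd$ set. For $z\in C(f)$, let $h^f_z(i)$ be the unique $j$ with $z\in O_{i,j}(f)$. Then $z\mapsto h_z^f(i)$ is locally constant on $C(f)$, and $f(w)(i)=w(h^f_z(i))$ for all $w$ in a neighborhood of $z$ in $Z^\omega$.

The set $C=C(f)\cap f^{-1}[C(f^{-1})]$ is again a dense $\Gd$. It remains to check that $h=h^f_z$ is a bijection when $z\in C$. Let $k=h^{f^{-1}}_{f(z)}$, and fix $j\in\omega$. For all $w$ close enough to $z$ we have
$$
w(j)=f^{-1}(f(w))(j)=f(w)(k(j))=w(h(k(j))).
$$
Thus $h(k(j))=j$ by $(*)$. Exchanging $f$ with $f^{-1}$ and $z$ with $f(z)$ shows that $k\circ h$ is the identity too.
\end{proof}

Lemma \ref{local} also shows that the homogeneity of $Z^\omega$ does not come from a group structure.

\begin{corollary}
The space $Z^\omega$ is not homeomorphic to a topological group.
\end{corollary}
\begin{proof}
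Suppose that $m:Z^\omega\times Z^\omega\longrightarrow Z^\omega$ is a continuous group operation. After reindexing the coordinates, Lemma \ref{local} applies to $\pi_0\circ m$. It gives a non-empty open rectangle on which $m(x,y)(0)$ is independent of $x$ or independent of $y$. Then some translation maps a non-empty open set into a set of the form $\{z:z(0)=d\}$, contrary to $(*)$.
\end{proof}

\section{An infinite power absorbs clopen factors}

The aim of this section is the following result.

\begin{theorem}\label{absorption}
Let $U$ be a clopen subset of a space $X$. If $U$ contains a good point, then $U\times X^\omega\approx X^\omega$.
\end{theorem}

Like those of Lawrence \cite{lawrence} and of Dow and Pearl \cite{dowpearl}, our homeomorphism will rearrange coordinates while creating or destroying distinguished values. Here there is only one such value, the good point $d$. We label each coordinate according to how close it is to $d$, and rearrange the labels first. This is a problem about a single compact space, which does not depend on $X$.

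Let $K=(\omega\cup\{\infty\})^\omega$, where $\omega\cup\{\infty\}$ is a convergent sequence with limit $\infty$, and $n<\infty$ for all $n\in\omega$. For $a\in K$, define
$$
c_n(a)=|\{i\in\omega:a(i)=n\}|\quad\text{and}\quad c(a)=\langle c_n(a):n\in\omega\rangle.
$$
Note that the occurrences of $\infty$ are not counted. We write $c(a)\geq c(b)$ if $c_n(a)\geq c_n(b)$ for all $n\in\omega$, and $c(a)>c(b)$ if in addition $c(a)\neq c(b)$. A point $p\in K$ is \emph{finite} if the set $\supp(p)=\{i:p(i)\neq\infty\}$ is finite.

A \emph{root} of a clopen set $P\subseteq K$ is a finite point $p\in P$ such that $c(a)>c(p)$ for all $a\in P\setminus\{p\}$. A clopen set has at most one root. If $p$ is the root of $P$, then it is also the root of each clopen subset of $P$ that contains it. We say that two clopen sets \emph{match} if they have roots $p$ and $q$ with $c(p)=c(q)$.

For $N\in\omega$, the \emph{$N$-cells} are the classes of the equivalence relation on $K$ given by
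$$
\min\{a(i),N\}=\min\{b(i),N\}\text{ for all }i<N.
$$
They form a finite clopen partition of $K$, and the cells containing a given point form a decreasing local base at that point. By compactness, each clopen set is a union of $N$-cells for all large $N$.

Every cell has a root. Indeed, given a point $a$ of an $N$-cell, let $p(i)=a(i)$ if both $i<N$ and $a(i)<N$, and let $p(i)=\infty$ otherwise. Then $p$ is a finite point of the cell. Every other point $b$ of the cell agrees with $p$ on $\supp(p)$ and has a strictly larger support, so $c(b)>c(p)$. This description also shows that a finite point is the root of its $N$-cell for all large $N$.

\begin{lemma}\label{split}
Suppose that $P$ and $Q$ match, and let $L\in\omega$. Then there are clopen partitions $\{P_0,\ldots,P_k\}$ of $P$ and $\{Q_0,\ldots,Q_k\}$ of $Q$ such that each $P_j$ matches $Q_j$ and is contained in an $L$-cell.
\end{lemma}
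\begin{proof}
Let $p$ and $q$ be the roots of $P$ and $Q$. For a suitable $N\geq L$, partition $P$ into $N$-cells $P_0,\ldots,P_k$, where $p\in P_0$. The root of $P_0$ is $p$. For $1\leq j\leq k$, the root $p_j$ of $P_j$ belongs to $P\setminus\{p\}$, so $c(p_j)>c(p)=c(q)$.

Fix $M\in\omega$ such that $\supp(q)\subseteq M$ and $Q$ contains every $a\in K$ with $a\re M=q\re M$. Choose pairwise disjoint sets $I_1,\ldots,I_k\subseteq\omega\setminus M$ with
$$
|I_j|=\sum_{n\in\omega}\big(c_n(p_j)-c_n(q)\big).
$$
These sets are finite and non-empty. Let $q_j$ agree with $q$ outside $I_j$, and take each value $n\in\omega$ exactly $c_n(p_j)-c_n(q)$ times on $I_j$. Then $q,q_1,\ldots,q_k$ are distinct finite points of $Q$, and $c(q_j)=c(p_j)$.

So we can find pairwise disjoint cells $Q_1,\ldots,Q_k\subseteq Q\setminus\{q\}$ such that $q_j$ is the root of $Q_j$. The clopen set $Q_0=Q\setminus(Q_1\cup\cdots\cup Q_k)$ contains $q$, hence it has root $q$ and matches $P_0$.
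\end{proof}

Next we run the usual back-and-forth argument, as in Vaught's isomorphism criterion for countable Boolean algebras, while keeping track of $c$.

\begin{lemma}\label{counting}
If $P$ and $Q$ match, then there is a homeomorphism $\varphi:P\longrightarrow Q$ such that $c(\varphi(a))=c(a)$ for all $a\in P$.
\end{lemma}
\begin{proof}
For $L\in\omega$, we construct finite clopen partitions $\PP_L$ of $P$ and $\QQ_L$ of $Q$, and bijections $\sigma_L:\PP_L\longrightarrow\QQ_L$, such that:
\begin{itemize}
\item each member of $\PP_L\cup\QQ_L$ is contained in an $L$-cell,
\item each $S\in\PP_L$ matches $\sigma_L(S)$,
\item for each $S'\in\PP_{L+1}$ there is $S\in\PP_L$ with $S'\subseteq S$ and $\sigma_{L+1}(S')\subseteq\sigma_L(S)$.
\end{itemize}
Since $K$ is a $0$-cell, we can start with $\PP_0=\{P\}$ and $\QQ_0=\{Q\}$. To pass from $L$ to $L+1$, apply Lemma \ref{split} with parameter $L+1$ to each pair $(S,\sigma_L(S))$. Then apply it again to each of the resulting pairs, with the two sides exchanged.

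Given $a\in P$, let $S_L$ be the member of $\PP_L$ that contains $a$, and let $\varphi(a)$ be the only point of $\bigcap_{L\in\omega}\sigma_L(S_L)$. The function $\varphi$ is continuous, because it maps each member of $\PP_L$ into an $L$-cell. The same definition, with $\sigma_L^{-1}$ in place of $\sigma_L$, gives a continuous inverse.

Suppose that $c_n(a)\geq k$, where $n,k\in\omega$. The set $\{b\in K:c_n(b)\geq k\}$ is open, so it contains $S_L$ for some $L$. In particular, it contains the root of $S_L$. Since $S_L$ matches $\sigma_L(S_L)$, it contains the root of $\sigma_L(S_L)$, and therefore all of $\sigma_L(S_L)$. Thus $c_n(\varphi(a))\geq k$. This proves that $c(\varphi(a))\geq c(a)$, and the reverse inequality holds by symmetry.
\end{proof}

Now let $d$ be a good point of a space $X$, and fix a local base $X=U_0\supseteq U_1\supseteq\cdots$ at $d$ consisting of clopen sets (repetitions are allowed). Define $\rho:X\longrightarrow\omega\cup\{\infty\}$ by setting $\rho(d)=\infty$, and $\rho(u)=n$ for $u\in U_n\setminus U_{n+1}$. Then $\rho(u)\geq n$ if and only if $u\in U_n$, so $\rho$ is continuous. For $P\subseteq K$, let
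$$
\widehat{P}=\{x\in X^\omega:\rho\circ x\in P\}.
$$

\begin{lemma}\label{lifting}
Let $\varphi:P\longrightarrow Q$ be a homeomorphism between subsets of $K$ such that $c(\varphi(a))=c(a)$ for all $a\in P$. Then there is a homeomorphism $F:\widehat{P}\longrightarrow\widehat{Q}$ such that $\rho\circ F(x)=\varphi(\rho\circ x)$ for all $x\in\widehat{P}$.
\end{lemma}
\begin{proof}
Given $x\in\widehat{P}$, let $a=\rho\circ x$ and $b=\varphi(a)$. For each $n\in\omega$, the subsets $b^{-1}(n)$ and $a^{-1}(n)$ of $\omega$ have the same size, so there is a unique increasing bijection from the first to the second. The union of these is a bijection $h_x:\supp(b)\longrightarrow\supp(a)$. Define
$$
F(x)(i)=\begin{cases}x(h_x(i))&\text{if }b(i)\neq\infty,\\ d&\text{if }b(i)=\infty.\end{cases}
$$
Then $\rho\circ F(x)=b$, and in particular $F(x)\in\widehat{Q}$.

Define $G:\widehat{Q}\longrightarrow\widehat{P}$ in the same way from $\varphi^{-1}$. The bijection used in computing $G(F(x))$ is $h_x^{-1}$, so $G(F(x))$ agrees with $x$ on $\supp(a)$. Outside $\supp(a)$, both have the value $d$. Hence $G\circ F$ is the identity, and by symmetry so is $F\circ G$. Again by symmetry, it only remains to prove that $\pi_i\circ F$ is continuous at $x$ for each $i$. For $x'\in\widehat{P}$, write $a'=\rho\circ x'$ and $b'=\varphi(a')$. Both depend continuously on $x'$.

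First suppose that $b(i)=\infty$, so that $F(x)(i)=d$. Given $n\in\omega$, for all $x'$ near $x$ we have $b'(i)\geq n$, which means that $F(x')(i)\in U_n$. This proves continuity, as the $U_n$ form a local base at $d$.

Now suppose that $b(i)=n\in\omega$, and let $j=h_x(i)$. Since $\{n\}$ is clopen in $\omega\cup\{\infty\}$, for all $x'$ near $x$ we have
\begin{align*}
\{l\leq i:b'(l)=n\}&=\{l\leq i:b(l)=n\},\\
\{l\leq j:a'(l)=n\}&=\{l\leq j:a(l)=n\}.
\end{align*}
For such $x'$ we get $h_{x'}(i)=j$. So $\pi_i\circ F$ agrees with $\pi_j$ on a neighborhood of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{absorption}]
Let $d\in U$ be a good point, and choose the local base above so that $U_1=U$. The clopen sets $P=K$ and $Q=\{a\in K:a(0)\neq 0\}$ match, because the constant sequence with value $\infty$ is the root of both. By Lemmas \ref{counting} and \ref{lifting},
\[
X^\omega=\widehat{P}\approx\widehat{Q}=\{x\in X^\omega:x(0)\in U\}\approx U\times X^\omega.\qedhere
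\]
\end{proof}

\section{Earlier results, consequences and limitations}

The h-homogeneity of $X^\omega$ had been established in the following cases, all of which are covered by Theorem \ref{terada}.
\begin{itemize}
\item The space $X$ is metrizable and strongly zero-dimensional, and it is either meager or has a dense completely metrizable subspace (van Engelen \cite[Theorems 4.2 and 4.4]{vanengelen}, and independently Medvedev \cite{medvedev}).
\item The isolated points of $X$ are dense (Medini \cite[Theorem 18]{medinih}, extending results of Motorov and Terada).
\item The space $X$ is first-countable, and $X^\omega$ is ultraparacompact but not Lindel\"of (Medini \cite[Proposition 28]{medinih}).
\item The space $X$ is zero-dimensional, metrizable and non-separable (Medini \cite[Theorem 3.1]{medinil}).
\end{itemize}

Motorov asked whether the $\omega$-th power of a non-trivial zero-dimensional first-countable space always has the two-point discrete space as a factor. Using Theorem \ref{dowpearl}, Medini showed that this is equivalent to Question \ref{teradaquestion} (see \cite[Section 3]{medinih}). The next corollary answers Motorov's question and reproves Theorem \ref{dowpearl}, without the elementary submodels used in \cite{dowpearl}.

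\begin{corollary}
If $X$ is zero-dimensional and first-countable, then $X^\omega$ is homogeneous. If also $|X|\geq 2$, then $X^\omega\approx 2\times X^\omega\approx 2^\omega\times X^\omega$.
\end{corollary}
\begin{proof}
The space $X^\omega$ is zero-dimensional, first-countable and h-homogeneous, hence homogeneous. If $\{U,V\}$ is a partition of $X$ into non-empty clopen sets, then Theorem \ref{absorption} gives
$$
X^\omega\approx(U\times X^\omega)\oplus(V\times X^\omega)\approx 2\times X^\omega.
$$
Taking $\omega$-th powers yields $X^\omega\approx 2^\omega\times X^\omega$.
\end{proof}

For zero-dimensional spaces that have a good point at all, the hypothesis of Theorem \ref{terada} is exactly the right one.

\begin{corollary}
Let $X$ be a zero-dimensional space with at least one point of countable character. Then $X^\omega$ is h-homogeneous if and only if the points of countable character are dense in $X$.
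\end{corollary}
\begin{proof}
In a zero-dimensional space, the points of countable character are precisely the good points. So one implication is given by Theorem \ref{terada}. If some non-empty clopen $U\subseteq X$ has no point of countable character, then neither does the clopen subspace $\{x:x(0)\in U\}$ of $X^\omega$. But $X^\omega$ has such a point.
\end{proof}

Nor can a large exponent make up for the lack of good points. Let $\omega^*=\beta\omega\setminus\omega$, and recall that this space has neither isolated points nor non-trivial convergent sequences.

\begin{proposition}
Let $X$ be obtained from $\omega^*$ by adding an isolated point $e$. Then no infinite power of $X$ is h-homogeneous.
\end{proposition}
\begin{proof}
If $X^\kappa$ is h-homogeneous, then $X^\kappa\approx\omega^*\times X^\kappa$, so there is a continuous open function $g:X^\kappa\longrightarrow\omega^*$. Let $p$ be the constant function with value $e$, and call $\{\alpha:x(\alpha)\neq e\}$ the support of $x$. For each finite $I\subseteq\kappa$, the function $g$ is not constant on the open set $\{x:x\re I=p\re I\}$. Since the points of finite support are dense, one of them lies in this set and satisfies $g(x)\neq g(p)$. So we can recursively choose points $x_n$ with pairwise disjoint finite supports such that $g(x_n)\neq g(p)$. Then $x_n\to p$, hence $g(x_n)\to g(p)$, which is impossible in $\omega^*$.
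\end{proof}

Finally, we return to Theorem \ref{main}. The set $D$ in Property (\ref{everywhere}) cannot be taken finite, because some homeomorphism of $Z^\omega$ maps a constant sequence to an injective one. One might still hope to merge Properties (\ref{everywhere}) and (\ref{permutation}), by having $f$ permute the coordinates of every injective sequence that avoids a suitable countable set. No uncountable subspace of $2^\omega$ allows this.

\begin{proposition}
For each uncountable $X\subseteq 2^\omega$ there is a homeomorphism $f$ of $X^\omega$ with the following property. For every countable $D\subseteq X$, some injective $z\in(X\setminus D)^\omega$ satisfies $f(z)(0)=f(z)(1)=z(0)$.
\end{proposition}
\begin{proof}
After applying a homeomorphism of $2^\omega$, we may assume that the set $X_\varepsilon=\{u\in X:u(0)=\varepsilon\}$ is uncountable for both $\varepsilon\in 2$.

The sets $P=\{a\in K:a(0)=0\}$ and $Q=\{a\in K:a(0)\neq 0\text{ and }a(1)=0\}$ are disjoint. They match, since their roots are $\langle 0,\infty,\infty,\ldots\rangle$ and $\langle\infty,0,\infty,\ldots\rangle$. Use the homeomorphism from Lemma \ref{counting} on $P$, its inverse on $Q$, and the identity elsewhere. This gives a homeomorphism $\varphi$ of $K$ that preserves $c$ and maps $P$ onto $Q$. The point $b=\varphi(\langle 0,0,\ldots\rangle)$ belongs to $Q$ and takes only the values $0$ and $\infty$. Therefore $b(0)=\infty$.

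For $d\in X$, let $\rho_d$ be the function $\rho$ associated with the local base $U_n=X\cap[d\re n]$, and let $F_d$ be the homeomorphism of $X^\omega$ constructed from $\varphi$ in Lemma \ref{lifting}. Define a bijection $f$ of $X^\omega$ by
$$
f(\langle d\rangle^\frown x)=\langle d\rangle^\frown F_d(x).
$$
The function $(d,u)\mapsto\rho_d(u)$ is jointly continuous, hence so are $\rho_d\circ x$ and $\varphi(\rho_d\circ x)$ as functions of $(d,x)$. Fix $(d,x)$ and $i$, and consider the two cases in the proof of Lemma \ref{lifting}. In the first case, given $n$, we get $F_{d'}(x')(i)\re n=d'\re n=d\re n$ for all $(d',x')$ near $(d,x)$. In the second case, there is $j$ such that $F_{d'}(x')(i)=x'(j)$ for all $(d',x')$ near $(d,x)$. So $f$ is continuous, and the same argument with $\varphi^{-1}$ applies to $f^{-1}$.

Given a countable $D$, pick $d\in X_0\setminus D$ and an injective $x\in(X_1\setminus D)^\omega$. Then $\rho_d\circ x=\langle 0,0,\ldots\rangle$, so $F_d(x)(0)=d$. Thus $z=\langle d\rangle^\frown x$ is as required.
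\end{proof}

\begin{thebibliography}{99}

\bibitem{dowpearl} A. Dow, E. Pearl, \emph{Homogeneity in powers of zero-dimensional first-countable spaces}, Proc. Amer. Math. Soc. \textbf{125} (1997), 2503--2510.

\bibitem{vanengelen} F. van Engelen, \emph{On the homogeneity of infinite products}, Topology Proc. \textbf{17} (1992), 303--315.

\bibitem{kks} J. K\c{a}kol, O. Kurka, W. \'Sliwa, \emph{The two-disjoint-copies property for compact spaces, homogeneity and connection with $C_p$-theory}, preprint (2026), arXiv:2606.27568.

\bibitem{kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, New York, 1995.

\bibitem{keller} O.-H. Keller, \emph{Die Homoiomorphie der kompakten konvexen Mengen im Hilbertschen Raum}, Math. Ann. \textbf{105} (1931), 748--758.

\bibitem{lawrence} L. B. Lawrence, \emph{Homogeneity in powers of subspaces of the real line}, Trans. Amer. Math. Soc. \textbf{350} (1998), 3055--3064.

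\bibitem{matveev} M. V. Matveev, \emph{Basic homogeneity in the class of zero-dimensional spaces}, Filomat \textbf{12} (1998), 1--20.

\bibitem{medinih} A. Medini, \emph{Products and h-homogeneity}, Topology Appl. \textbf{158} (2011), 2520--2527. Numbering as in arXiv:0911.1023.

\bibitem{medinit} A. Medini, \emph{The topology of ultrafilters as subspaces of the Cantor set and other topics}, Ph.D. thesis, University of Wisconsin--Madison, 2013.

\bibitem{medinil} A. Medini, \emph{On the infinite powers of large zero-dimensional metrizable spaces}, Topology Proc. \textbf{67} (2026), 73--79.

\bibitem{mvmz} A. Medini, J. van Mill, L. Zdomskyy, \emph{Infinite powers and Cohen reals}, Canad. Math. Bull. \textbf{61} (2018), 812--821. Numbering as in arXiv:1705.10983.

\bibitem{medvedev} S. V. Medvedev, \emph{On properties of h-homogeneous spaces with the Baire property}, Topology Appl. \textbf{159} (2012), 679--694.

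\bibitem{oxtoby} J. C. Oxtoby, \emph{Cartesian products of Baire spaces}, Fund. Math. \textbf{49} (1961), 157--166.

\bibitem{terada} T. Terada, \emph{Spaces whose all nonempty clopen subspaces are homeomorphic}, Yokohama Math. J. \textbf{40} (1993), 87--93.

\end{thebibliography}

\end{document}
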